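\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\newcommand{\rn}{\bm}
\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}_+}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tind}{t_{\operatorname{ind}}}
\newcommand{\tinj}{t_{\operatorname{inj}}}
\newcommand{\Tind}{T_{\operatorname{ind}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title{A Short Proof of the Existence and Uniqueness of Theons}
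\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coregliano and Razborov proved that dense limits of models of a universal relational theory are represented by measurable objects called theons, and they determined when two theons represent the same limit. Their proofs invoke the representation and equivalence theorems of Aldous, Hoover and Kallenberg for exchangeable arrays.

We give a short proof that assumes neither theorem. Existence and both forms of uniqueness come from one sampling procedure, which is justified by a comparison of two $L^2$ norms and by a union bound. We also shorten the proof of the Induced Euclidean Removal Lemma, so the whole correspondence between convergent sequences and theons is obtained from textbook probability.
\end{abstract}

\section{Introduction}

A large combinatorial structure can be studied through its small random samples. When the distributions of the samples converge along a sequence of structures, one would like to have a single limit object from which they can all be drawn, and to know to what extent this object is unique. For graphs the limit objects are graphons~\cite{LS06}, and for uniform hypergraphs they are hypergraphons~\cite{ES12}. Coregliano and Razborov~\cite{CR20} answered both questions for the models of an arbitrary universal theory $T$ in a finite relational language. Their limit objects are called \emph{$T$-ons}, or \emph{theons}.

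The difficult steps in~\cite{CR20} are delegated to the theory of exchangeable arrays, whose relevance to graph limits was observed in~\cite{DJ08,Aus08}. Existence is deduced from the representation theorem of Aldous and Hoover~\cite{Ald81,Hoo79}, and uniqueness from the equivalence theorem of Hoover and Kallenberg~\cite{Hoo79,Kal92}. The standard source for both is~\cite[Chapter~7]{Kal05}, where they come after a series of coupling, coding and inversion lemmas. A second route builds measure theory on ultraproducts~\cite{ES12,AC14}. For existence alone there are further proofs: Austin's~\cite{Aus08}, Zhao's proof for hypergraphs by weak regularity~\cite{Zha15}, and a short proof of a more general representation theorem by Towsner~\cite{Tow23}.

\medskip
\noindent{\bf Our contributions.}
We prove the existence theorem, both forms of the uniqueness theorem, and the Induced Euclidean Removal Lemma of~\cite{CR20} in their original generality.

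The main simplification is that uniqueness needs no theory of its own. To construct a theon, one samples an exchangeable array one finite set of vertices at a time, spending one uniform random seed on each set. We show by a union bound (Lemma~\ref{lem:fresh}) that \emph{any} array of independent uniform variables that is exchangeable jointly with the given array can be used among the seeds. Given two theons with the same densities, we use the coordinates of the first as seeds for sampling the coordinates of the second. The sampling rule is then the transformation required by the uniqueness theorem, and the same lemma shows that it preserves measure in the required sense.

No coding map has to be inverted, and there is no inductive hypothesis on the arity. We use no ultraproducts, regularity lemmas or ergodic decompositions, nor de Finetti's theorem. The outside facts that we need are listed in Section~\ref{sec:facts}.

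Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:theons} states the results. The removal lemma is proved in Section~\ref{sec:removal}, which is independent of what follows it. Existence and uniqueness are proved in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} contains some closing remarks.

\medskip
Most of the ingredients have a history, and it is their assembly that we offer as new.
\begin{itemize}
\item Conditioning on infinitely many spare vertices, and the conditional independence this produces (Lemma~\ref{lem:markov}), are classical~\cite{Ald81,Hoo79,Kal05,Aus08}; see also~\cite{Lee20}. The comparison of norms is that of~\cite[Lemma~1.3]{Kal05}. Our existence proof is a compressed form of this classical argument. Random orders are a familiar way of breaking symmetry; see e.g.~\cite{CT18}.

\item The idea of coupling two representations, and the link between independent entries and measure preservation, go back to Kallenberg's treatment~\cite{Kal92,Kal05}. The proof of Lemma~\ref{lem:fresh} is the usual discrepancy estimate for random hypergraphs, and its statement is close to the unique coupleability results of~\cite{CR23}.

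\item The closest relatives of our coding theorem (Theorem~\ref{thm:coding}) are due to Austin and Panchenko~\cite[Proposition~1]{AP14}, who treat arrays indexed by products of trees by induction on the depths, and to Austin~\cite[\S4]{Aus15}, who derives codings of this kind \emph{from} the representation and equivalence theorems. We prove the coding directly and argue in the opposite direction.

\item The random perturbation in Section~\ref{sec:removal} is the idea of~\cite{CR20}. We replace their compactness argument with an ultrafilter, as in the classical construction of liftings.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

We write $[n]\df\{1,\ldots,n\}$, $\NN\df\{1,2,\ldots\}$ and $\ZZ_-\df\{0,-1,-2,\ldots\}$. A \emph{$d$-tuple} in a set $V$ is an injection $\alpha\colon[d]\to V$, and $\lvert\alpha\rvert\df d$. The family of non-empty finite subsets of $V$ is $r(V)$. Lebesgue measure is denoted by $\lambda$. Random variables are set in bold, and $\rn X\sim\rn Y$ means that they have the same law.

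\subsection{Theories and densities}

Throughout, $\cL$ is a finite language of predicate symbols $P$ with arities $k(P)\geq1$, the largest of which is $k$. As in~\cite{CR20}, the universal theory $T$ in this language and all structures are \emph{canonical}: predicates are false whenever two arguments coincide. Thus a structure $M$ on $V$ is given by a set $R_P(M)$ of $k(P)$-tuples in $V$ for each $P\in\cL$.

For an injection $\tau\colon U\to V$, the structure $\tau^*M$ on $U$ is defined by declaring $\alpha\in R_P(\tau^*M)$ if and only if $\tau\circ\alpha\in R_P(M)$. Since $T$ is universal, $\tau^*M$ is a model of $T$ whenever $M$ is.

For a structure $M$ on $[m]$ and a finite structure $N$ with at least $m$ vertices, let $\tind(M,N)\df\prob{\rn\alpha^*N=M}$, where $\rn\alpha$ is a uniformly random $m$-tuple of vertices of $N$. The other two densities are
\begin{equation}\label{eq:densities}
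p(M,N)=\frac{m!}{\lvert\Aut(M)\rvert}\tind(M,N),\qquad
\tinj(M,N)=\sum_{M'\supseteq M}\tind(M',N),
\end{equation}
where $M'$ ranges over the structures on $[m]$ whose relations contain those of $M$. A sequence $(N_n)$ of finite models of $T$ is \emph{convergent} if their sizes strictly increase and $\tind(M,N_n)$ converges for every $M$.

\subsection{Arrays}

An \emph{array} on $V$ is a family $X=(X_\alpha)$ indexed by all non-empty tuples in $V$, with entries in a standard Borel space. For an injection $\tau\colon U\to V$ we put $(\tau^*X)_\alpha\df X_{\tau\circ\alpha}$. A pair of arrays is regarded as an array of pairs.

A random array $\rn X$ on a countably infinite set $V$ is \emph{exchangeable} if $\tau^*\rn X\sim\rn X$ for all permutations $\tau$ of $V$. In that case, for a countable set $U$, the law of $\tau^*\rn X$ is the same for all injections $\tau\colon U\to V$, because laws are determined by finite marginals.

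A structure $M$ is identified with the array $M_\alpha\df\{P\in\cL\mid\alpha\in R_P(M)\}$. A point $x$ of the cube
\[
\cE_V\df[0,1]^{r(V)}
\]
is identified with the array $x_\alpha\df x_{\im\alpha}$, so that $(\tau^*x)_A=x_{\tau(A)}$. We abbreviate $\cE_{[d]}$ to $\cE_d$. A \emph{uniform array} is a random point of $\cE_V$ whose coordinates are independent and uniform in $[0,1]$.

We fix a Borel measure preserving map $(s_1,s_2)\colon[0,1]\to[0,1]^2$, for instance the one that separates odd and even binary digits. Applied to every coordinate, it splits a uniform array into two independent ones.

\subsection{Probabilistic background}\label{sec:facts}

We use Fubini's theorem, Kolmogorov's extension theorem, regular conditional distributions on standard Borel spaces, and the following two facts.
\begin{description}
\item[Transfer] (\cite[Theorem~6.10]{Kal02}). For random elements $\rn U,\rn W$ of standard Borel spaces there is a Borel map $F$ with $(\rn U,\rn W)\sim(\rn U,F(\rn U,\rn v))$, where $\rn v$ is uniform in $[0,1]$ and independent of $\rn U$.

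\item[Hoeffding's inequality] (\cite{Hoe63}). A sum of at most $L$ independent variables with mean zero and values in $[-1,1]$ exceeds $\epsilon L$ in absolute value with probability at most $2e^{-\epsilon^2L/2}$.
\end{description}
Section~\ref{sec:removal} also uses the Lebesgue density theorem and the fact that a family of sets with the finite intersection property is contained in an ultrafilter.

\section{Peons and theons}\label{sec:theons}

The definitions in this section are those of~\cite[\S3]{CR20}, in slightly different notation.

\begin{definition}
A \emph{$P$-on} (or \emph{peon}) is a Lebesgue measurable subset of $\cE_{k(P)}$. A \emph{Euclidean structure} $\cN$ consists of a $P$-on $\cN_P$ for each $P\in\cL$. Every point $x\in\cE_V$ determines a structure $\cN[x]$ on $V$ by the rule
\[
\alpha\in R_P(\cN[x])\iff\alpha^*x\in\cN_P.
\]
For a structure $M$ on a finite set $V$, let
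\[
\Tind(M,\cN)\df\{x\in\cE_V\mid\cN[x]=M\},\qquad
\tind(M,\cN)\df\lambda(\Tind(M,\cN)).
\]
The densities $p(M,\cN)$ and $\tinj(M,\cN)$ are given by~\eqref{eq:densities}, and $\phi_\cN$ is the function $M\mapsto p(M,\cN)$ on finite models of $T$.

We call $\cN$ a \emph{weak $T$-on} if, for every finite $V$, the structure $\cN[x]$ is a model of $T$ for almost all $x\in\cE_V$. It is a \emph{strong $T$-on} if this holds for all $x$ outside the \emph{diagonal}
\[
\cD_V\df\{x\in\cE_V\mid x_{\{i\}}=x_{\{j\}}\text{ for some }i\neq j\}.
\]
\end{definition}

Note that $\tau^*(\cN[x])=\cN[\tau^*x]$. Also, two weak $T$-ons have $\phi_\cN=\phi_{\cN'}$ exactly when $\tind(M,\cN)=\tind(M,\cN')$ for all finite structures $M$, since non-models have density zero in both.

\begin{theorem}[Induced Euclidean Removal Lemma, {\cite[Theorem~3.3]{CR20}}]\label{thm:removal}
For every weak $T$-on $\cN$ there is a strong $T$-on $\cN'$ such that $\lambda(\cN_P\mathbin{\triangle}\cN'_P)=0$ for all $P\in\cL$.
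\end{theorem}

\begin{theorem}[Existence, {\cite[Theorem~3.4]{CR20}}]\label{thm:existence}
For every convergent sequence $(N_n)$ of models of $T$ there is a weak $T$-on $\cN$ such that
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\tind(M,N_n)=\tind(M,\cN)
\end{equation}
for all finite $M$, and likewise for $p$ and $\tinj$. Conversely, every weak $T$-on is the limit in this sense of a convergent sequence of models of $T$.
\end{theorem}

To state uniqueness we need the transformations that preserve densities. Write a point of $\cE_d$ as $x=(x^*,x_{[d]})$, where $x^*$ collects the coordinates indexed by proper subsets of $[d]$.

\begin{definition}\label{def:hoa}
A Lebesgue measurable function $h_d\colon\cE_d\times\cE_d\to[0,1]$ is \emph{symmetric} if $h_d(\sigma^*x,\sigma^*y)=h_d(x,y)$ for all $x,y$ and all $\sigma\in S_d$. It is \emph{measure preserving on the highest order argument} (h.o.a.) if for every $(x^*,y^*)$ the fiber
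\[
[0,1]^2\to[0,1],\qquad(u,v)\mapsto h_d((x^*,u),(y^*,v))
\]
is measure preserving. A family $h=(h_1,\ldots,h_k)$ is \emph{admissible} if each $h_d$ has both properties. We then define $\widehat h_d\colon\cE_d\times\cE_d\to\cE_d$ by
\[
\widehat h_d(x,y)_A\df h_{\lvert A\rvert}(\alpha_A^*x,\alpha_A^*y),
\]
where $\alpha_A$ is the increasing enumeration of $A$. The same terms and notation apply to functions $f_d\colon\cE_d\to[0,1]$, viewed as functions of $(x,y)$ that ignore $y$.
\end{definition}

\begin{theorem}[Uniqueness, both forms, {\cite[Theorems~3.9 and~3.11]{CR20}}]\label{thm:uniqueness}
For weak $T$-ons $\cN$ and $\cN'$, the following are equivalent.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{it:phi} $\phi_\cN=\phi_{\cN'}$.

\item\label{it:fg} There are a weak $T$-on $\cN''$ and admissible families $f,g$ of functions $f_d,g_d\colon\cE_d\to[0,1]$ such that, for all $P\in\cL$ and almost all $x$,
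\[
x\in\cN''_P\iff\widehat f_{k(P)}(x)\in\cN_P\iff\widehat g_{k(P)}(x)\in\cN'_P.
\]

\item\label{it:h} There is an admissible family $h$ of functions $h_d\colon\cE_d\times\cE_d\to[0,1]$ such that, for all $P\in\cL$ and almost all $(x,y)$,
\begin{equation}\label{eq:h}
x\in\cN_P\iff\widehat h_{k(P)}(x,y)\in\cN'_P.
\end{equation}
\end{enumerate}
\end{theorem}

\section{The Euclidean removal lemma}\label{sec:removal}

The structure at a point $x$ will be decided by a vote among small perturbations of $x$. An ultrafilter counts the votes, which keeps the decisions at different points consistent.

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
After a change on null sets, the peons of $\cN$ are Borel. Equip $\cE_{[0,1]}$, whose coordinates are indexed by the non-empty finite subsets of $[0,1]$, with the product probability measure. For finite $V$ and $x\in\cE_V\setminus\cD_V$, the map $v_x\colon i\mapsto x_{\{i\}}$ is an injection of $V$ into $[0,1]$. For $n\in\NN$ and $\omega\in\cE_{[0,1]}$, put
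\[
x^{n,\omega}\df\left(1-\frac1n\right)x+\frac1n\,v_x^*\omega\in\cE_V.
\]
For random $\omega$, this point is uniform in a cube of side $1/n$ containing $x$. Moreover, $v_{\alpha^*x}=v_x\circ\alpha$ for every tuple $\alpha$ in $V$, so
\begin{equation}\label{eq:perturb}
(\alpha^*x)^{n,\omega}=\alpha^*(x^{n,\omega}).
\end{equation}

Call a subset of $\NN\times\cE_{[0,1]}$ \emph{large} if its sections over $n$ are measurable and their measures tend to $1$. A finite intersection of large sets is large and hence non-empty, so some ultrafilter $\cU$ contains all large sets. There are finitely many structures on $V$, so exactly one of them, say $K(x)$, satisfies
\[
\{(n,\omega)\mid\cN[x^{n,\omega}]=K(x)\}\in\cU.
\]
By~\eqref{eq:perturb} we have $K(\alpha^*x)=\alpha^*K(x)$. Hence, if we define
\[
\cN'_P\df\{x\in\cE_{k(P)}\setminus\cD_{[k(P)]}\mid(1,\ldots,k(P))\in R_P(K(x))\},
\]
then $\cN'[x]=K(x)$ for every finite $V$ and every $x\in\cE_V\setminus\cD_V$.

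Since $\cN$ is a weak $T$-on, for each $n$ the structure $\cN[x^{n,\omega}]$ is a model of $T$ for almost all $\omega$. The pairs $(n,\omega)$ that give models therefore form a large set, and so $K(x)$ is a model of $T$.

Finally, almost every $x$ is a Lebesgue density point of the set $\Tind(M,\cN)$ that contains it. For such $x$ the set $\{(n,\omega)\mid\cN[x^{n,\omega}]=\cN[x]\}$ is large, and so $K(x)=\cN[x]$. Thus $\cN'_P$ differs from $\cN_P$ by a null set. In particular it is Lebesgue measurable, and $\cN'$ is a strong $T$-on.
\end{proof}

\section{Existence and uniqueness}\label{sec:main}

\subsection{Two independence lemmas}

For a random array $\rn X$ on $V$ and $A\in r(V)$, let
\[
\cH_A\df\sigma(\rn X_\alpha\mid A\not\subseteq\im\alpha).
\]
This is the information available to an observer who never looks at all the vertices of $A$ at once. Both lemmas describe what this observer knows about $A$.

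In the first lemma $V=\ZZ$, and the vertices in $\ZZ_-$ serve as spare vertices. For finite $A\subseteq\NN$, let
\[
\cF_A\df\sigma(\rn X_\alpha\mid\im\alpha\subseteq A\cup\ZZ_-).
\]
For non-empty $A$, let $\partial\cF_A$ be generated by the $\cF_{A\setminus\{i\}}$ with $i\in A$.

\begin{example}
Let $\rn X$ be the $3$-uniform hypergraph of triangles of the random graph on $\ZZ$ with edge probability $1/2$. The restriction of $\rn X$ to $\{1,2\}$ says nothing about whether $\{1,2\}$ is an edge of the graph. But $\cF_{\{1,2\}}$ determines this almost surely: the pair is an edge exactly when it forms a hyperedge with some spare vertex.
\end{example}

\begin{lemma}\label{lem:markov}
Let $\rn X$ be an exchangeable array on $\ZZ$, and let $A\in r(\NN)$. Then $\expect{\rn U\mid\cH_A}=\expect{\rn U\mid\partial\cF_A}$ for every bounded $\cF_A$-measurable $\rn U$.
\end{lemma}

\begin{proof}
By approximation in $L^2$, we may assume that $\rn U$ is a function of the restriction of $\rn X$ to $A\cup B$ for a finite $B\subseteq\ZZ_-$. Choose an injection $\tau\colon\ZZ\to A\cup\ZZ_-$ that fixes $A\cup B$ pointwise, and let $\cH'_A$ be defined from $\tau^*\rn X$ as $\cH_A$ is from $\rn X$. If a tuple $\alpha$ misses $i\in A$, then so does $\tau\circ\alpha$. Hence
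\[
\cH'_A\subseteq\partial\cF_A\subseteq\cH_A.
\]
Replacing $\rn X$ with $\tau^*\rn X$ changes neither the law of the array nor the value of $\rn U$. Therefore
\[
\bigl\lVert\expect{\rn U\mid\cH_A}\bigr\rVert_2
=\bigl\lVert\expect{\rn U\mid\cH'_A}\bigr\rVert_2
\leq\bigl\lVert\expect{\rn U\mid\partial\cF_A}\bigr\rVert_2.
\]
But $\expect{\rn U\mid\partial\cF_A}$ is an orthogonal projection of $\expect{\rn U\mid\cH_A}$, so the two are equal.
\end{proof}

The second lemma says that the observer knows nothing about the $A$th coordinate of a uniform array, however that array is coupled with $\rn X$. The reason is that $O(n^{d-1})$ bits cannot predict $n^d$ independent variables.

\begin{lemma}\label{lem:fresh}
Let $(\rn\xi,\rn X)$ be an exchangeable array on a countably infinite set $V$, where $\rn\xi$ is a uniform array. Then $\rn\xi_A$ is independent of $\cH_A$ for every $A\in r(V)$.
\end{lemma}

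\begin{proof}
Consider the events $E=\bigcap_{i\in A}E_i$, where $E_i$ depends only on the restriction of $\rn X$ to $B\setminus\{i\}$ for some finite $B\supseteq A$. They form a $\pi$-system generating $\cH_A$. So it suffices to show that $\expect{f(\rn\xi_A)1_E}=0$ for every such $E$ and every Borel $f\colon[0,1]\to[-1,1]$ with mean zero.

Let $d\df\lvert A\rvert$, and choose disjoint sets $V_i\subseteq V\setminus B$ of size $n$, one for each $i\in A$. For $a\in\prod_{i\in A}V_i$, let $\tau_a\colon B\to V$ send each $i\in A$ to $a_i$ and fix $B\setminus A$. Let $E^a$ and $E_i^a$ be the events $E$ and $E_i$ evaluated on $\tau_a^*\rn X$, and put $\rn\Gamma\df\{a\mid E^a\text{ occurs}\}$. By exchangeability,
\[
\expect{f(\rn\xi_A)1_E}=\expect{n^{-d}\sum_{a\in\rn\Gamma}f(\rn\xi_{\tau_a(A)})}.
\]
The event $E_i^a$ does not depend on $a_i$. Hence $\rn\Gamma$ is determined by the outcomes of $dn^{d-1}$ events, and it ranges over a fixed family of at most $2^{dn^{d-1}}$ sets. The $n^d$ variables $f(\rn\xi_{\tau_a(A)})$ are independent, since the sets $\tau_a(A)$ are distinct. Apply Hoeffding's inequality to each set in the family and take a union bound. For every $\epsilon>0$ this gives
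\[
\bigl\lvert\expect{f(\rn\xi_A)1_E}\bigr\rvert\leq\epsilon+2^{dn^{d-1}}\cdot2e^{-\epsilon^2n^d/2}.
\]
Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Coding with prescribed seeds}

\begin{theorem}\label{thm:coding}
Let $(\rn\xi,\rn X)$ be an exchangeable array on $\NN$, where $\rn\xi$ is a uniform array. Then there are Borel maps $\chi_d$ on $[0,1]\times\cE_d\times\cE_d$, for $d\in\NN$, such that
\[
(\rn\xi,\rn X)\sim\Bigl(\rn\xi,\bigl(\chi_{\lvert\alpha\rvert}(\rn\theta,\alpha^*\rn\xi,\alpha^*\rn\eta)\bigr)_\alpha\Bigr).
\]
Here $\rn\theta$ is uniform in $[0,1]$, $\rn\eta$ is a uniform array, and $\rn\theta,\rn\xi,\rn\eta$ are independent.
\end{theorem}

\begin{proof}
Pulling back along a bijection $\ZZ\to\NN$, we may assume that the given array is the restriction of an exchangeable array $\rn W=(\rn\xi,\rn X)$ on $\ZZ$ with $\rn\xi$ uniform. The $\sigma$-algebras $\cF_A$, $\partial\cF_A$ and $\cH_A$ will be those of $\rn W$.

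\smallskip
\emph{The sampling rules.}
Fix any linear order $\prec$ on $\NN$. For $A\subseteq\NN$ of size $d\geq0$, let $\beta_A$ be the tuple that lists $A$ in $\prec$-increasing order. Let $\rn Y_A$ be the pullback of $\rn W$ along the injection $[d]\cup\ZZ_-\to\ZZ$ that equals $\beta_A$ on $[d]$ and the identity on $\ZZ_-$. For $d\geq1$, let $\partial\rn Y_A\df(\rn Y_{A\setminus\{i\}})_{i\in A}$, again listed in $\prec$-increasing order. These variables take values in standard Borel spaces, and they generate $\cF_A$ and $\partial\cF_A$, respectively.

By exchangeability, the law of $(\partial\rn Y_A,\rn\xi_A,\rn Y_A)$ depends only on $d$, and not on $A$ or $\prec$. By Lemma~\ref{lem:fresh}, applied to the pair $(\rn\xi,\rn W)$, the variable $\rn\xi_A$ is independent of $\partial\rn Y_A$. Transfer therefore gives Borel maps $F_d$, not depending on $\prec$, such that $\rn Y_\emptyset\sim F_0(\rn v)$ and, for $d\geq1$,
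\begin{equation}\label{eq:rule}
(\partial\rn Y_A,\rn\xi_A,\rn Y_A)\sim\bigl(\partial\rn Y_A,\rn u,F_d(\partial\rn Y_A,\rn u,\rn v)\bigr),
\end{equation}
where $\rn u,\rn v$ are uniform in $[0,1]$ and $\rn u,\rn v,\rn W$ are independent.

\smallskip
\emph{Running the rules.}
Take a uniform variable $\rn\theta$ and uniform arrays $\rn\xi',\rn\eta'$ on $\NN$, all independent, and define recursively
\[
\rn Y'_\emptyset\df F_0(\rn\theta),\qquad
\rn Y'_A\df F_{\lvert A\rvert}(\partial\rn Y'_A,\rn\xi'_A,\rn\eta'_A).
\]
We claim that $(\rn\xi',\rn Y')\sim(\rn\xi,\rn Y)$, where $\rn\xi$ is restricted to $\NN$.

List the finite sets $A\subseteq\NN$ by increasing $\sum_{i\in A}2^i$, and reveal the terms $(\rn\xi_A,\rn Y_A)$ in this order, starting with $\rn Y_\emptyset$. Every proper subset of $A$ precedes $A$, and no set preceding $A$ contains it. So the terms preceding $A$ generate a $\sigma$-algebra between $\partial\cF_A$ and $\cH_A$. By Lemma~\ref{lem:markov} and~\eqref{eq:rule}, the conditional law of $(\rn\xi_A,\rn Y_A)$ given these terms is the law of $(\rn u,F_{\lvert A\rvert}(y,\rn u,\rn v))$ at $y=\partial\rn Y_A$. The primed sequence has the same first term in law and, by construction, the same conditional laws. This proves the claim.

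\smallskip
\emph{Forgetting the order.}
Unwinding the recursion shows that $\rn Y'_A$ is a Borel function of $(\rn\theta,\beta_A^*\rn\xi',\beta_A^*\rn\eta')$, and that the function depends only on $\lvert A\rvert$. If $\alpha$ is a $d$-tuple with image $A$, then $\alpha=\beta_A\circ\sigma$, where $\sigma\in S_d$ is determined by the order $\alpha^*{\prec}$ that $\alpha$ induces on $[d]$. The entry $\rn X_\alpha$ appears in $\rn Y_A$ at position $\sigma$. Reading the same position in $\rn Y'_A$, we obtain Borel maps $\psi_d$, not depending on $\prec$, such that on $\NN$
\[
(\rn\xi,\rn X)\sim\Bigl(\rn\xi',\bigl(\psi_{\lvert\alpha\rvert}(\rn\theta,\alpha^*{\prec},\alpha^*\rn\xi',\alpha^*\rn\eta')\bigr)_\alpha\Bigr).
\]
This holds for every order $\prec$, so it also holds for a random order independent of $(\rn\theta,\rn\xi',\rn\eta')$. Take a uniform array $\rn\eta$ independent of $(\rn\theta,\rn\xi')$, put $\rn\eta'\df s_1(\rn\eta)$, and order the vertices $i$ by the almost surely distinct numbers $s_2(\rn\eta_{\{i\}})$. Then both $\alpha^*{\prec}$ and $\alpha^*\rn\eta'$ are Borel functions of $\alpha^*\rn\eta$, and substituting them in $\psi_d$ gives $\chi_d$.
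\end{proof}

\subsection{Existence}

By~\eqref{eq:densities}, it is enough to consider $\tind$. We will twice use the fact that two independent uniformly random $m$-tuples in a set of size $n$ have a common vertex with probability at most $m^2/n$.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $(N_n)$ be convergent, and put $a(M)\df\lim_n\tind(M,N_n)$. For $m=1,2,\ldots$, these numbers define probability distributions on the structures on $[m]$ that are consistent under restriction and invariant under permutations. So they are the marginals of an exchangeable random structure $\rn K$ on $\NN$.

Let $\iota\df(1,\ldots,m)$ and $\iota'\df(m+1,\ldots,2m)$. Two independent random $m$-tuples in $N_n$ are disjoint with probability tending to $1$, and conditioned on this they form a uniform $2m$-tuple. Hence
\begin{equation}\label{eq:moments}
\prob{\iota^*\rn K=M}=a(M),\qquad\prob{\iota^*\rn K=\iota'^*\rn K=M}=a(M)^2.
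\end{equation}

Apply Theorem~\ref{thm:coding} to $(\rn\xi,\rn K)$, with $\rn\xi$ independent of $\rn K$. For $\theta\in[0,1]$, define a Euclidean structure by
\[
\cN^\theta_P\df\{x\in\cE_{k(P)}\mid P\in\chi_{k(P)}(\theta,s_1(x),s_2(x))\}.
\]
Then $\rn K\sim\cN^{\rn\theta}[\rn\zeta]$ for a uniform array $\rn\zeta$ independent of $\rn\theta$. Since $\iota^*\rn\zeta$ and $\iota'^*\rn\zeta$ are independent, \eqref{eq:moments} says that $\tind(M,\cN^{\rn\theta})$ has mean $a(M)$ and second moment $a(M)^2$. It is therefore almost surely equal to $a(M)$. There are countably many $M$, so $\cN\df\cN^\theta$ satisfies~\eqref{eq:limit} for almost every $\theta$. It is a weak $T$-on because $a(M)=0$ when $M$ is not a model of $T$.

Conversely, let $\cN$ be a weak $T$-on, and let $\rn N_n$ be the restriction of $\cN[\rn\zeta]$ to $[n^2]$. Almost surely every $\rn N_n$ is a model of $T$. For $M$ on $[m]$ and $n^2\geq m$, the density $\tind(M,\rn N_n)$ is the average, over the $m$-tuples $\alpha$ in $[n^2]$, of the indicators of $\cN[\alpha^*\rn\zeta]=M$. Each indicator has mean $\tind(M,\cN)$, and those of disjoint tuples are independent. So the variance of the average is at most $m^2/n^2$. This is summable in $n$, and hence almost surely~\eqref{eq:limit} holds for all $M$.
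\end{proof}

\subsection{Uniqueness}

We first record that admissible families preserve densities.

\begin{lemma}\label{lem:easy}
If $h$ is admissible, then each $\widehat h_d$ is measure preserving. If, in addition, Euclidean structures $\cN,\cN'$ satisfy~\eqref{eq:h} almost everywhere for all $P$, then $\tind(M,\cN)=\tind(M,\cN')$ for all finite $M$.
\end{lemma}

\begin{proof}
Put $h_d(x,y)\df x_{[d]}$ for $d>k$, so that $\widehat h_m$ is defined for all $m$. Take $(\rn x,\rn y)$ uniform in $\cE_m\times\cE_m$, and reveal the pairs $(\rn x_A,\rn y_A)$ in order of increasing $\lvert A\rvert$. The $A$th coordinate of $\widehat h_m(\rn x,\rn y)$ is known once the $A$th pair is revealed, and it is uniform given all earlier pairs, since $h_{\lvert A\rvert}$ is measure preserving on h.o.a. So $\widehat h_m(\rn x,\rn y)$ is a uniform array.

By symmetry, $\alpha^*\widehat h_m(x,y)=\widehat h_{\lvert\alpha\rvert}(\alpha^*x,\alpha^*y)$ for every tuple $\alpha$ in $[m]$. Thus~\eqref{eq:h} gives $\cN[\rn x]=\cN'[\widehat h_m(\rn x,\rn y)]$ almost surely, and the densities agree.
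\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
For \ref{it:fg}$\Rightarrow$\ref{it:phi}, apply Lemma~\ref{lem:easy} to $f$ and to $g$.

For \ref{it:h}$\Rightarrow$\ref{it:fg}, put
\[
f_d(x)\df s_1(x_{[d]}),\qquad g_d(x)\df h_d(s_1(x),s_2(x)),\qquad
\cN''_P\df\widehat f_{k(P)}^{\,-1}(\cN_P).
\]
Both families are admissible. We have $\widehat f_d(x)=s_1(x)$ and $\widehat g_d(x)=\widehat h_d(s_1(x),s_2(x))$, so the equivalences in~\ref{it:fg} follow from~\eqref{eq:h}. By Lemma~\ref{lem:easy}, $\cN''$ has the same densities as $\cN$, and so it is a weak $T$-on.

It remains to prove \ref{it:phi}$\Rightarrow$\ref{it:h}. By the first part of Lemma~\ref{lem:easy}, changing peons on null sets does not affect~\ref{it:h}, so we may assume that they are Borel.

\smallskip
\emph{Coupling.}
For uniform arrays $\rn\xi,\rn\zeta$ on $\NN$, condition~\ref{it:phi} says that $\cN[\rn\xi]\sim\cN'[\rn\zeta]$. Sample a structure $\rn K$ from this common law. Given $\rn K=K$, sample $\rn\xi$ from its conditional law given $\cN[\rn\xi]=K$ and, independently, sample $\rn\zeta$ from its conditional law given $\cN'[\rn\zeta]=K$. Then $\rn\xi$ and $\rn\zeta$ are uniform arrays and
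\begin{equation}\label{eq:coupling}
\cN[\rn\xi]=\rn K=\cN'[\rn\zeta]\quad\text{almost surely.}
\end{equation}
The joint law is determined by the laws of $(\rn\xi,\rn K)$ and $(\rn\zeta,\rn K)$ together with the conditional independence of $\rn\xi$ and $\rn\zeta$ given $\rn K$. All three are preserved by permutations of $\NN$, so $(\rn\xi,\rn\zeta)$ is exchangeable.

\smallskip
\emph{Coding.}
By Theorem~\ref{thm:coding} with $\rn X=\rn\zeta$, we may realize this pair so that, almost surely,
\[
\rn\zeta_{\im\alpha}=\chi_{\lvert\alpha\rvert}(\rn\theta,\alpha^*\rn\xi,\alpha^*\rn\eta)\quad\text{for all tuples }\alpha.
\]
We claim that for every $d\leq k$ and almost every $(\theta,x,y)\in[0,1]\times\cE_d\times\cE_d$:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\chi_d(\theta,\sigma^*x,\sigma^*y)=\chi_d(\theta,x,y)$ for all $\sigma\in S_d$;
\item if $k(P)=d$, then $x\in\cN_P$ if and only if $\bigl(\chi_{\lvert A\rvert}(\theta,\alpha_A^*x,\alpha_A^*y)\bigr)_{A\in r([d])}\in\cN'_P$;
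\item the fiber $(u,v)\mapsto\chi_d(\theta,(x^*,u),(y^*,v))$ is measure preserving.
\end{enumerate}
Item~(a) holds because $\rn\zeta_{\im\alpha}$ depends only on the image of $\alpha$, and~(b) follows from~\eqref{eq:coupling}.

For~(c), let $\rn Z_\alpha\df(\rn\theta,\rn\xi_{\im\alpha},\rn\eta_{\im\alpha})$. The array $(\rn\zeta,\rn Z)$ is exchangeable and $\rn\zeta$ is uniform. By Lemma~\ref{lem:fresh}, the variable $\rn\zeta_{[d]}$ is uniform conditionally on $\rn\theta$ and on all $\rn\xi_B,\rn\eta_B$ with $B\subsetneq[d]$. This conditional law is the image of Lebesgue measure under the fiber in~(c), which proves the claim.

By Fubini's theorem, we can fix $\theta$ such that (a)--(c) hold for all $d\leq k$ and almost all $(x,y)$.

\smallskip
\emph{Null sets.}
Definition~\ref{def:hoa} asks for (a) and~(c) at every point. Put
\[
h^0_d(x,y)\df\min_{\sigma\in S_d}\chi_d(\theta,\sigma^*x,\sigma^*y).
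\]
This function is Borel and symmetric, and by~(a) it equals $\chi_d(\theta,x,y)$ almost everywhere. Consider the set of $(x^*,y^*)$ at which the fiber of $h^0_d$ is not measure preserving. It is Borel, since measure preservation can be tested on intervals with rational endpoints. It is $S_d$-invariant by symmetry, and it is null by~(c) and Fubini's theorem.

Let $h_d(x,y)\df x_{[d]}$ when $(x^*,y^*)$ lies in this set, and $h_d(x,y)\df h^0_d(x,y)$ otherwise. The family $h$ is admissible. Since $h_d(x,y)=\chi_d(\theta,x,y)$ almost everywhere for each $d\leq k$, item~(b) gives~\eqref{eq:h}.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

Theorem~\ref{thm:coding} was used twice: with seeds independent of the array for existence, and with the coordinates of a given theon as seeds for uniqueness. The first case is the Aldous--Hoover representation theorem, and in that case the appeal to Lemma~\ref{lem:fresh} is trivial. So what uniqueness adds to existence is one union bound, one coupling and a correction on null sets.

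Two questions raised in~\cite{CR20} are not settled by our arguments. The proof of Theorem~\ref{thm:removal} still uses a form of the axiom of choice, and it does not show that strong theons can always be taken Borel. Also, the proof of Theorem~\ref{thm:uniqueness} gives no estimate for theons whose densities are only close. It would be interesting to know whether a version of Theorem~\ref{thm:coding} with finitely many spare vertices leads to a useful analogue of the cut distance for general theories.

\end{document}
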